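\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\NN}{\mathfrak N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Gorenstein ideals with one Cohen-Macaulay power]
{A cubic bound for Gorenstein ideals with one Cohen-Macaulay power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Gorenstein ideal of height $c\geq 3$ in a regular local
ring, which is generically a complete intersection, is a complete
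intersection as soon as one power of exponent at least $c^2(c-1)/2$ is
Cohen-Macaulay. We also give a polynomial bound for every fixed type, and
prove that in any Cohen-Macaulay local ring one exponent serves for all
generically complete intersection ideals.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a Cohen-Macaulay local ring and let $I\subset S$ be an ideal of
height $c\geq 1$. We assume that $I$ is generically a complete
intersection, that is, $I_P$ is generated by a regular sequence for every
minimal prime $P$ of $I$. By the theorem of Cowsik and Nori \cite{CN}, as
refined in \cite{AV, Wal}, $I$ is a complete intersection if $S/I^k$ is
Cohen-Macaulay for infinitely many $k$. Goto and Takayama \cite{GT} used
this to determine the Stanley-Reisner ideals infinitely many of whose powers
have FLC, i.e., local cohomologies of finite length below the dimension.
Terai and Trung \cite{TT} then showed that for Stanley-Reisner ideals a
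single exponent $k\geq 3$ is enough.

Much less is known for general ideals. Huneke asked whether a prime $P$ of
dimension one and height $c$ in a regular local ring is a complete
intersection when $P^k=P^{(k)}$ for all $k\leq c$; see
\cite[Question~1.1]{HKV}. He proved this for $c=2$, and for $c=3$ if $S/P$
is Gorenstein \cite{Hu1}. Licci ideals were treated in \cite{HU2}, and some
monomial curves and rings of low multiplicity in \cite{HKV}.

In this paper we obtain a bound that is polynomial in $c$. Suppose that $S$
is regular and $S/I$ is Cohen-Macaulay of type at most $r$. We prove that
$I$ is a complete intersection if $S/I^k$ is Cohen-Macaulay for one
\begin{equation*}
k\;\geq\; N(c,r):=\max\left\{3,\ \binom{c}{2}\binom{c+r-1}{r}\right\}
\end{equation*}
(Theorem~\ref{theorem:main1}). In the Gorenstein case with $c\geq 3$ this
reads $k\geq c^2(c-1)/2$. There is no restriction on the characteristic, the
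multiplicity or the number of generators. The same bound decides FLC
(Corollary~\ref{cor:flc}). Then we show that, in an arbitrary
Cohen-Macaulay local ring, the Cowsik-Nori theorem holds with one exponent
depending only on the ring (Theorem~\ref{theorem:main2}). We do not reach
the exponent $c$ of Huneke's question, and we obtain no polynomial bound
when the type is unrestricted. On the other hand, for the length inequality
behind Theorem~\ref{theorem:main1} the optimal exponent grows at least
linearly in $c$, already in the Gorenstein case (Example~\ref{ex:linear}).

The reduction to a comparison of lengths is the one used in \cite{HKV}. The
difficulty is that the multiplicity and the colength of a primary ideal may
have ratio arbitrarily close to $1$, so that the Hilbert polynomial gives no
uniform information. We deform the ideal until it has the same multiplicity
as one of its links, and then the Brian\c{c}on-Skoda theorem separates the
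two numbers. That double links give deformations goes back to Lazarsfeld and
Rao \cite{LR} and to Huneke and Ulrich \cite{HU1}.

For a Noetherian local ring $(R,\mm)$ we denote length by $\ell(-)$, the
multiplicity of an $\mm$-primary ideal $J$ by $e(J)$, and the type of a
Cohen-Macaulay ring by $r(-)$. We set $R(t)=R[t]_{\mm R[t]}$ and
$R_n=R(t_1)\cdots(t_n)$. These extensions are faithfully flat and preserve
lengths, multiplicities, types and numbers of generators, as well as
regularity and Cohen-Macaulayness. We refer to \cite{BH, HS} for the standard
facts on multiplicities and reductions.

\section{Colengths of powers of primary ideal}

In this section $(R,\mm)$ is a Cohen-Macaulay local ring of dimension
$c\geq 1$. A {\em parameter ideal} is an $\mm$-primary ideal generated by
$c$ elements.

\begin{definition}
For an $\mm$-primary ideal $J\subset R$ and $k\geq 1$, we set
\begin{equation*}
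\varphi_k(J)=\ell(R/J^k)-\binom{k+c-1}{c}\,\ell(R/J).
\end{equation*}
\end{definition}

We have $\varphi_k(J)=0$ for every parameter ideal $J$. The following lemma
relates $\varphi_k$ to the Cohen-Macaulay property of powers.

\begin{lemma}
\label{lemma1}
Let $S$ be a Cohen-Macaulay local ring, $I\subset S$ an ideal of height $c$,
and $x$ an $S$-regular sequence which is a system of parameters of $S/I$.
Let $J$ be the image of $I$ in $S/(x)$, and set
\begin{equation*}
\sigma=\sum_P \varphi_k(I_P)\,e(x;S/P),
\end{equation*}
where $P$ runs over the primes of height $c$ containing $I$.
\begin{enumerate}
\item[$(1)$] If $S/I$ is Cohen-Macaulay, then $\varphi_k(J)\geq\sigma$, with
equality if and only if $S/I^k$ is Cohen-Macaulay.
\item[$(2)$] If $S/I^k$ is Cohen-Macaulay, then $\varphi_k(J)\leq\sigma$,
with equality if and only if $S/I$ is Cohen-Macaulay.
\end{enumerate}
Moreover $\sigma=0$ if $I$ is generically a complete intersection.
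\end{lemma}
\begin{proof}
For $M=S/I$ or $S/I^k$, the number $\chi(M)=\ell(M/xM)-e(x;M)$ is
non-negative, and it is zero exactly when $M$ is Cohen-Macaulay. The
associativity formula for multiplicities gives
\begin{equation*}
\varphi_k(J)=\sigma+\chi(S/I^k)-\binom{k+c-1}{c}\chi(S/I),
\end{equation*}
from which $(1)$ and $(2)$ follow. If $I$ is generically a complete
intersection, then each $I_P$ is a parameter ideal.
\end{proof}

\subsection{moving one generator}
We first construct the deformation.

\begin{lemma}
\label{lemma2}
Let $Q=(q,f)$ be a parameter ideal, where $q=q_1,\ldots,q_{c-1}$. Let
$J\supsetneq Q$ be an $\mm$-primary ideal and let $g\in Q:J$. Then
$Q'=(q,f+tg)$ is a parameter ideal of $R'=R(t)$, and there is an ideal
$J'\supset Q'$, possibly equal to $R'$, with the following properties.
\begin{enumerate}
\item[$(1)$] $J'/(q)\cong JR'/(q)$ and $J'/Q'\cong JR'/QR'$ as
$R'$-modules.
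\item[$(2)$] If $J'\ne R'$, then $\varphi_k(J')\leq\varphi_k(J)$ for all $k$.
\item[$(3)$] If $J'\ne R'$ and $R$ is Gorenstein, then
$r(R'/J')\leq r(R/J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $S=R[t]_{(\mm,t)}$ and $A=S/(q)$. Then $A$ is Cohen-Macaulay of dimension
two, and $f$ and $f+tg$ are non-zerodivisors on $A$. Since $J\ne Q$ we have
$g\in\mm$, so $Q'$ is a parameter ideal.

Put $u=(f+tg)/f$. Since $gJA\subset fA$, we have $uJA\subset A$. Let
$I\subset S$ be the preimage of $uJA$ and set $J'=IR'$. Multiplication by $u$
is an isomorphism $JA\to IA$ sending $f$ to $f+tg$. This gives $(1)$.

For $y\in J$ we have $uy=y+t(gy/f)$, so the image of $I$ in $S/(t)=R$ is $J$.
The module $JA$ is extended from a non-zero ideal of the one-dimensional
Cohen-Macaulay ring $R/(q)$, so $IA\cong JA$ has depth two. As $IA$ contains a
non-zerodivisor, $S/I$ is Cohen-Macaulay of dimension one, with parameter $t$.

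Let $P\ne\mm S$ be a prime of height $c$ containing $I$. Then $P$ does not
contain $\mm$, hence does not contain $J$. Thus $IA_P=uA_P$ is principal and
$I_P$ is a parameter ideal. Since $S_{\mm S}=R'$ and $e(t;S/\mm S)=1$,
Lemma~\ref{lemma1}~$(1)$ gives $(2)$.

Finally, if $R$ is Gorenstein, the canonical module of $S/I$ is generated by
$r(R/J)$ elements. Localizing it at $\mm S$ we obtain $(3)$.
\end{proof}

\subsection{the last step}
Now we examine what happens when $J'$ is a parameter ideal or the unit ideal.
The ideals $J$ that occur are close to those of Kustin and Miller \cite{KM}.
The idea of testing them at a determinantal or Pfaffian point of a
deformation comes from the theory of licci ideals \cite{HU1, HU2}.

\begin{lemma}
\label{lemma3}
Let $q=q_1,\ldots,q_{c-1}$ be an $R$-regular sequence and $A=R/(q)$. Let
$J\supset(q)$ be an $\mm$-primary ideal which is not a parameter ideal.
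Assume that $JA\cong PA$, where $P\supset(q)$ is a parameter ideal or $R$.
Then $\varphi_k(J)>0$ for all $k\geq 3$.
\end{lemma}
\begin{proof}
Since $JA$ is not principal, we have $P\ne R$. Let $p$ be a column of $c$
generators of $P$ and write $q=Bp$ with a $(c-1)\times c$ matrix $B$. Let
$\Delta(B)$ be the column of signed maximal minors of $B$. Then
$B\Delta(B)=0$, and $\beta\Delta(B)$ is the determinant of $B$ completed by a
last row $\beta$. Changing the generators of $(q)$ and $P$, we may assume that
$B$ is the block sum of an identity matrix of size $c-h$ and an
$(h-1)\times h$ matrix $B'$ with entries in $\mm$, where $1\leq h\leq c$.

{\em Step 1: the generators of $J$.}
Choose $f=\beta p$ such that $q,f$ is a system of parameters, and put
$D=\beta\Delta(B)$. Cramer's rule gives $Dp\equiv f\Delta(B)$ modulo $(q)$,
and $(q,f):P=(q,f,D)$ by \cite[Cor.~2.3.10]{BH}. An isomorphism $PA\to JA$ is
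multiplication by $g/f$ for some non-zerodivisor $g\in fA:PA$. Writing
$g=af+bD$, we see that $J$ is generated by the entries of
\begin{equation}
\label{gens}
Bp\qquad\mbox{and}\qquad ap+b\Delta(B).
\end{equation}
If $h=1$, then $PA$ is principal. If $a$ is a unit, then
$B(ap+b\Delta(B))=aBp$ shows that the entries of $Bp$ are superfluous. If
$h=2$, $B'=(B_1,B_2)$ and $b$ is a unit, then the identity
\begin{equation*}
p_{c-1}(ap_c+bB_1)-p_c(ap_{c-1}-bB_2)=b(B_1p_{c-1}+B_2p_c)
\end{equation*}
shows that $q_{c-1}$ is superfluous. In each of these cases $J$ is generated
by $c$ elements. Thus $a\in\mm$, and we have either
\begin{equation*}
(i)\quad h=2\mbox{ and }b\in\mm,\qquad\mbox{or}\qquad(ii)\quad h\geq 3.
\end{equation*}

{\em Step 2: the generic ideal.}
Replace $a$, $b$ and the entries of $p$ and $B'$ by indeterminates, which we
write in boldface, and let $\mathbf B$ be the resulting block matrix. Let $T$
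be the polynomial ring over $R$ in these indeterminates, and let $I\subset T$
be the ideal given by $(\ref{gens})$. Let $\NN$ be the preimage of $\mm$ under
the specialization $T\to R$. The kernel of $T_\NN\to R$ is generated by a
regular sequence, and $I$ maps onto $J$.

Since $q$ is $R$-regular, $\mathbf A=T_\NN/(\mathbf{Bp})$ is Cohen-Macaulay of
codimension $c-1$ in $T_\NN$. Its quotient $\mathbf A/(\mathbf p)$ is
Cohen-Macaulay of dimension $\dim\mathbf A-1$. Hence $(\mathbf p)\mathbf A$ is
a maximal Cohen-Macaulay $\mathbf A$-module. The elements
$\mathbf f=\beta\mathbf p$ and
$\mathbf g=\mathbf{af}+\mathbf b\beta\Delta(\mathbf B)$ specialize to $f$ and
$g$, so they are non-zerodivisors on $\mathbf A$. By Cramer's rule
$I\mathbf A=(\mathbf g/\mathbf f)(\mathbf p)\mathbf A$. It follows that
$T_\NN/I_\NN$ is Cohen-Macaulay and $I_\NN$ has height $c$.

A prime of height $c$ cannot contain all entries of $\mathbf p$ and
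$\Delta(\mathbf B)$. At such a prime $(\mathbf p)\mathbf A$ is therefore
principal, and so is $I\mathbf A$. Thus $I_\NN$ is generically a complete
intersection. By Lemma~\ref{lemma1}~$(1)$, it is enough to find a prime $\PP$
with $I\subset\PP\subset\NN$ such that $T_\PP/I^k_\PP$ is not Cohen-Macaulay.

{\em Step 3: the choice of $\PP$.}
Let $\pp$ be a minimal prime of $R$. Let $W=\emptyset$ in case $(i)$, and
$W=\{\mathbf b\}\cup\{\mathbf B'_{jj}\mid j\leq h-3\}$ in case $(ii)$. Let
$\PP$ be generated by $\pp$ and the indeterminates outside $W$. Then
$I\subset\PP\subset\NN$. Moreover $T_\PP$ is the localization at the origin
of a polynomial ring over the Artinian local ring $\Lambda=R_\pp(W)$.

We specialize $T_\PP$ to the localization of $\Lambda[\mathbf p]$ at the
origin. In case $(i)$, let $s=2$, call the last two entries of $\mathbf p$
$u,v$, and substitute $\mathbf B'=(0,v)$, $\mathbf a=u$, $\mathbf b=0$. In
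case $(ii)$, let $s=3$ and call the last three entries $u,v,w$. Substitute
$\mathbf a=0$, and replace $\mathbf B'$ by the block sum of the diagonal
matrix $(\mathbf B'_{jj})_{j\leq h-3}$ and
\begin{equation*}
\begin{pmatrix} u&-v&0\\ 0&v&-w\end{pmatrix}.
\end{equation*}
The kernel is again generated by a regular sequence. The image of $I$ is
$J_0=(\mathbf p_1,\ldots,\mathbf p_{c-s})+L$, where
\begin{equation*}
L=(u,v)^2\qquad\mbox{or}\qquad L=(uv,\,uw,\,vw,\,u^2-v^2,\,v^2-w^2)
\end{equation*}
respectively. We regard $L$ as an ideal in $s$ variables over $\Lambda$. Its
colength is $3\ell(\Lambda)$ or $5\ell(\Lambda)$, and $L^j$ is generated in
degree $2j$. Hence $\varphi_j(L)/\ell(\Lambda)$ is at least
\begin{equation*}
\binom{2j+1}{2}-3\binom{j+1}{2}=\binom j2
\quad\mbox{or}\quad
\binom{2j+2}{3}-5\binom{j+2}{3}=\frac{j(j+1)(j-2)}{2}.
\end{equation*}
Since $\varphi_1=0$, we get $\varphi_j(L)\geq0$ for all $j\geq1$, with strict
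inequality for $j\geq 3$. Expanding in the monomials $\mathbf p^\alpha$ in
$\mathbf p_1,\ldots,\mathbf p_{c-s}$, we obtain
\begin{equation*}
\varphi_k(J_0)=\sum_{|\alpha|<k}\varphi_{k-|\alpha|}(L)>0 .
\end{equation*}
By Lemma~\ref{lemma1}~$(1)$, $T_\PP/I_\PP^k$ is not Cohen-Macaulay, as
required.
\end{proof}

\subsection{descent}
Combining the two lemmas, we can bring a counterexample to the inequality
$\varphi_k>0$ into a special position.

\begin{proposition}
\label{descent}
Let $k\geq 3$. Assume that $\varphi_k(J_0)\leq 0$ for an $\mm$-primary ideal
$J_0\subset R$ which is not a parameter ideal. Then for some $n$ there are an
$\mm R_n$-primary ideal $J\subset R_n$ and a parameter ideal $Q\subsetneq J$
such that
\begin{equation*}
\varphi_k(J)\leq0\qquad\mbox{and}\qquad e(J)=e(Q)=e(Q:J).
\end{equation*}
If $R$ is Gorenstein, we can also require $r(R_n/J)\leq r(R/J_0)$.
\end{proposition}
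\begin{proof}
Consider, for all $n\geq1$, the $\mm R_n$-primary ideals $J\subset R_n$ which
are not parameter ideals and satisfy $\varphi_k(J)\leq0$. If $R$ is
Gorenstein, we also impose $r(R_n/J)\leq r(R/J_0)$. This family $\mathcal F$
contains $J_0R_1$. Choose $J\in\mathcal F$ of minimal colength, say
$J\subset R_n$.

The residue field of $R_n$ is infinite, so $J$ has a reduction
$Q=(f_1,\ldots,f_c)$, and $Q\ne J$. The ideal $K=Q:J$ is primary to the
maximal ideal and has a reduction $(g_1,\ldots,g_c)$. Put $\delta=\ell(J/Q)$,
so that $\ell(R_n/J)=e(Q)-\delta$. With new variables $t_1,\ldots,t_c$, set
\begin{equation*}
Q_i=(f_1+t_1g_1,\ldots,f_i+t_ig_i,f_{i+1},\ldots,f_c)\subset R_{n+i}.
\end{equation*}

We claim that, for $0\leq i\leq c$, $Q_i$ is a parameter ideal contained in
some $J^{[i]}\in\mathcal F$ with $J^{[i]}/Q_i\cong(J/Q)\otimes R_{n+i}$. We
start with $J^{[0]}=J$. Given $J^{[i-1]}$, the isomorphism shows that
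$g_i\in Q_{i-1}:J^{[i-1]}$. We apply Lemma~\ref{lemma2} with $f=f_i$ and
$g=g_i$, and call the resulting ideal $J^{[i]}$. If it were a parameter ideal
or the unit ideal, then Lemma~\ref{lemma3}, applied to $J^{[i-1]}R_{n+i}$,
would give $\varphi_k(J^{[i-1]})>0$. Hence it is neither, and
$J^{[i]}\in\mathcal F$ by Lemma~\ref{lemma2}. This proves the claim.

Now put $s_i=1/t_i$, and let $M$ be the quotient of
$R_n[s_1,\ldots,s_c]_{(\mm,s)}$ by the $c$ elements $g_i+s_if_i$. Then $s$ is
a system of parameters of $M$ and $\ell(M/sM)=e(K)$. The localization of $M$
at the prime generated by $\mm$ is $R_{n+c}/Q_c$. By the associativity
formula, $\ell(R_{n+c}/Q_c)\leq e(s;M)\leq e(K)$. The minimality of $J$ gives
\begin{equation*}
e(Q)-\delta\;\leq\;\ell(R_{n+c}/J^{[c]})\;\leq\; e(K)-\delta .
\end{equation*}
Since $Q\subset K$, we conclude that $e(K)=e(Q)$.
\end{proof}

\section{Characterization by a single power}

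We will use Lech's inequality \cite{Le}: if $(R,\mm)$ is a Noetherian local
ring of dimension $c$ and $J$ is $\mm$-primary, then
\begin{equation}
\label{lech}
e(J)\leq c!\,e(\mm)\,\ell(R/J).
\end{equation}

We also fix an Artinian reduction that does not depend on the ideal. Let
$(S,\nn)$ be a Cohen-Macaulay local ring of dimension $d$, with
$\nn=(y_1,\ldots,y_m)$ minimally generated. Adjoin indeterminates $Z_{ij}$ to
form $S(Z)$, and set $x_i=\sum_jZ_{ij}y_j$ for $1\leq i\leq d$. If
$I\subset S$ has height $c$, then $x_1,\ldots,x_{d-c}$ is a system of
parameters of $S(Z)/IS(Z)$, because generic linear forms are parameters for
the associated graded ring. In particular $x_1,\ldots,x_d$ is a regular
sequence. We set
\begin{equation*}
S^{\langle c\rangle}=S(Z)/(x_1,\ldots,x_{d-c}).
\end{equation*}
This is a Cohen-Macaulay local ring of dimension $c$, and it is regular if $S$
is.

\begin{lemma}
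\label{lemma4}
Let $I\subset S$ be generically a complete intersection of height $c\geq1$,
and assume that $S/I^k$ is Cohen-Macaulay. Then $J=IS^{\langle c\rangle}$
satisfies $\varphi_k(J)\leq0$. If $J$ is a parameter ideal, then $I$ is
generated by an $S$-regular sequence.
\end{lemma}
\begin{proof}
The inequality is Lemma~\ref{lemma1}~$(2)$. If $J$ is a parameter ideal, then
equality holds, so $S/I$ is Cohen-Macaulay. Then $x_1,\ldots,x_{d-c}$ is
regular on $S(Z)/IS(Z)$, and $I$ has the same minimal number of generators as
$J$, namely $c$.
\end{proof}

\subsection{regular local rings}
The polynomial bound comes from the following inequality, which holds for all
primary ideals.

\begin{theorem}
\label{theorem:length}
Let $(R,\mm)$ be a regular local ring of dimension $c$, and let $J$ be an
$\mm$-primary ideal with $r(R/J)\leq r$ which is not a parameter ideal. Then
\begin{equation*}
\ell(R/J^k)>\binom{k+c-1}{c}\,\ell(R/J)\qquad\mbox{for all }k\geq N(c,r).
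\end{equation*}
\end{theorem}
\begin{proof}
Assume that $\varphi_k(J)\leq0$ for some $k\geq N(c,r)$. By
Proposition~\ref{descent}, after changing $R$ and $J$, we may assume that
there is a parameter ideal $Q\subsetneq J$ such that $Q$, $J$ and $K=Q:J$ have
the same multiplicity $e=\ell(R/Q)$. By the theorem of Rees
\cite[Th.~11.3.1]{HS}, $K$ is integral over $Q$. The Brian\c{c}on-Skoda
theorem for regular rings \cite{LS} says that the integral closure of $Q^c$ is
contained in $Q$. Hence $K^c\subset Q$.

Since $R/Q$ is Gorenstein, $K/Q=\Hom_R(R/J,R/Q)$ is the canonical module of
$R/J$. Thus $K=Q+(h_1,\ldots,h_r)$ for some $h_i$, and
$\ell(R/K)=e-\ell(R/J)$. The $R/K$-module $(K^j+Q)/(K^{j+1}+Q)$ is generated
by the monomials of degree $j$ in the $h_i$, and it vanishes for $j\geq c$.
There are $\gamma=\binom{c+r-1}{r}$ monomials of degree less than $c$.
Therefore $e\leq\gamma\,\ell(R/K)$, that is,
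\begin{equation*}
\ell(R/J)\leq(1-1/\gamma)\,e .
\end{equation*}
Since $k\geq\binom c2\gamma$, we have
\begin{equation*}
\binom{k+c-1}{c}=\frac{k^c}{c!}\prod_{i=1}^{c-1}\Bigl(1+\frac ik\Bigr)
\leq\frac{k^c}{c!}\exp(1/\gamma).
\end{equation*}
Now $(1-1/\gamma)\exp(1/\gamma)<1$. Applying $(\ref{lech})$ to $J^k$, we obtain
\begin{equation*}
\binom{k+c-1}{c}\ell(R/J)<\frac{k^ce}{c!}=\frac{e(J^k)}{c!}\leq\ell(R/J^k),
\end{equation*}
a contradiction.
\end{proof}

We are now in a position to prove the main theorem.

\begin{theorem}
\label{theorem:main1}
Let $S$ be a regular local ring and let $I\subset S$ be generically a complete
intersection of height $c\geq1$. Assume that $S/I$ is Cohen-Macaulay of type
at most $r$. Then the following are equivalent.
\begin{enumerate}
\item[$(1)$] $I$ is a complete intersection.
\item[$(2)$] $S/I^k$ is Cohen-Macaulay for all $k\geq1$.
\item[$(3)$] $S/I^k$ is Cohen-Macaulay for some $k\geq N(c,r)$.
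\end{enumerate}
If $S/I$ is Gorenstein and $c\geq3$, the bound in $(3)$ is $c^2(c-1)/2$.
\end{theorem}
\begin{proof}
Under $(1)$ each $I^j/I^{j+1}$ is a free $S/I$-module, which gives $(2)$.
Clearly $(2)$ implies $(3)$. Assume $(3)$ and set $J=IS^{\langle c\rangle}$.
Since $S/I$ is Cohen-Macaulay, $r(S^{\langle c\rangle}/J)=r(S/I)\leq r$. By
Lemma~\ref{lemma4} and Theorem~\ref{theorem:length}, $J$ is a parameter ideal.
Then Lemma~\ref{lemma4} gives $(1)$.
\end{proof}

If $P$ is a prime of dimension one, then $S/P$ is Cohen-Macaulay, and $S/P^k$
is Cohen-Macaulay exactly when $P^k=P^{(k)}$. So we obtain the following in
the setting of Huneke's question.

\begin{corollary}
Let $P$ be a prime of height $c\geq1$ in a regular local ring $S$ of dimension
$c+1$, and let $r=r(S/P)$. If $P^k=P^{(k)}$ for one $k\geq N(c,r)$, then $P$
is a complete intersection and $P^k=P^{(k)}$ for all $k$.
\end{corollary}

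We also obtain a finite form of the criterion of Goto and Takayama, for ideals
which need not be monomial.

\begin{corollary}
\label{cor:flc}
Let $(S,\nn)$ be a regular local ring and let $I$ be generically a complete
intersection of height $c\geq1$. Assume that $(S/I)_P$ is Cohen-Macaulay of
type at most $r$ for all primes $P\ne\nn$ containing $I$. Then the following
are equivalent.
\begin{enumerate}
\item[$(1)$] $S/I$ is equidimensional, and $I_P$ is a complete intersection
for all primes $P\ne\nn$ containing $I$.
\item[$(2)$] $S/I^k$ has FLC for all $k\geq1$.
\item[$(3)$] $S/I^k$ has FLC for some $k\geq N(c,r)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By local duality, a quotient of $S$ has FLC if and only if it is
equidimensional and Cohen-Macaulay on the punctured spectrum. Now apply
Theorem~\ref{theorem:main1} to each $I_P$.
\end{proof}

\subsection{Cohen-Macaulay local rings}
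For singular rings we use two theorems of Huneke \cite[Th.~4.12 and
4.13]{Hu2}, which we need only for a complete Noetherian local ring $T$.
\begin{enumerate}
\item[(AR)] For finitely generated $T$-modules $N\subset M$ there is an
integer $a$ such that $J^kM\cap N\subset J^{k-a}N$ for all ideals $J$ and all
$k\geq a$.
\item[(BS)] If $T$ is reduced, there is an integer $b$ such that the integral
closure of $J^k$ lies in $J^{k-b}$ for all ideals $J$ and all $k\geq b$.
\end{enumerate}

\begin{lemma}
\label{lemma5}
Let $(R,\mm)$ be a Noetherian local ring. There is an integer $b$ such that
$J^k\subset Q^{k-b}$ for all $n$, all ideals $J\subset R_n$, all reductions
$Q$ of $J$ and all $k\geq b$.
\end{lemma}
\begin{proof}
The union of the rings $R_n$ is a Noetherian local ring
\cite[0.10.3.1.3]{EGA}. Its completion $T$ is faithfully flat over each $R_n$,
so we may work in $T$. We show that for every finitely generated $T$-module
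$M$ there is $b_M$, independent of $Q$ and $J$, with
$J^kM\subset Q^{k-b_M}M$ for $k\geq b_M$.

For $M=T/P$ with $P$ prime, this follows from (BS). Suppose that it holds for
$N\subset M$ and $M/N$, with constants $b'$ and $b''$, and take $a$ as in
(AR). Then
\begin{equation*}
J^kM\subset Q^{k-b''}M+(J^{k-b''}M\cap N)
\subset Q^{k-b''}M+J^{k-b''-a}N\subset Q^{k-b''-a-b'}M .
\end{equation*}
We conclude by taking a prime filtration of $M$.
\end{proof}

\begin{proposition}
\label{uniform}
Let $(R,\mm)$ be a Cohen-Macaulay local ring of dimension $c\geq1$. There is
an integer $k_0$ such that $\varphi_k(J)>0$ for all $k\geq k_0$ and all
$\mm$-primary ideals $J$ which are not parameter ideals.
\end{proposition}
\begin{proof}
Let $b$ be as in Lemma~\ref{lemma5} and set $\gamma=c!\,e(\mm)\,r(R)$. Choose
$k_0\geq\max\{3,b+1\}$ such that
\begin{equation}
\label{choice}
\binom{k-b+c-1}{c}>(1-1/\gamma)\binom{k+c-1}{c}\qquad\mbox{for all }k\geq k_0.
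\end{equation}
If the assertion fails for some $k\geq k_0$, take $Q\subsetneq J\subset R_n$
as in Proposition~\ref{descent}. Set $K=Q:J$ and $e=e(Q)=e(K)$.

The socle of $J/Q$ lies in that of $R_n/Q$. Hence the Matlis dual $E$ of $J/Q$
is generated by $r(R)$ elements. Its annihilator is $K$, so $R_n/K$ embeds in
$E^{r(R)}$. By $(\ref{lech})$ we get
\begin{equation*}
e\leq c!\,e(\mm)\,\ell(R_n/K)\leq\gamma\,\ell(J/Q),
\end{equation*}
that is, $\ell(R_n/J)\leq(1-1/\gamma)e$. On the other hand
\begin{equation*}
\ell(R_n/J^k)\geq\ell(R_n/Q^{k-b})=\binom{k-b+c-1}{c}e .
\end{equation*}
By $(\ref{choice})$ we obtain $\varphi_k(J)>0$, a contradiction.
\end{proof}

\begin{theorem}
\label{theorem:main2}
Let $S$ be a Cohen-Macaulay local ring. There is an integer $k_0(S)$ such
that, for every ideal $I\subset S$ of positive height which is generically a
complete intersection, the following are equivalent.
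\begin{enumerate}
\item[$(1)$] $I$ is a complete intersection.
\item[$(2)$] $S/I^k$ is Cohen-Macaulay for all $k\geq1$.
\item[$(3)$] $S/I^k$ is Cohen-Macaulay for some $k\geq k_0(S)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $k_0(S)$ be the largest of the integers given by
Proposition~\ref{uniform} for the rings $S^{\langle c\rangle}$,
$1\leq c\leq\dim S$. Then $(3)$ implies $(1)$ by Lemma~\ref{lemma4}. The other
implications are as in Theorem~\ref{theorem:main1}.
\end{proof}

Notice that here $S/I$ is not assumed to be Cohen-Macaulay or of finite
projective dimension.

\subsection{examples}
We end with three examples which show the limits of these results.

\begin{example}
The integer $k_0(S)$ cannot be bounded in terms of $\dim S$. Let $S$ be the
completed $n$-th Veronese subring of $\mathbb C[x,y]$ and let
$I=(x^n,x^{n-1}y)$, $n\geq2$. This ideal has height one and is not principal.
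It is generically a complete intersection because $S$ is normal. The module
$I^k$ is isomorphic to the completion of
$\bigoplus_{j\geq0}\mathbb C[x,y]_{k+jn}$, which has depth two for $k<n$.
Hence $S/I^k$ is Cohen-Macaulay for all $k<n$.
\end{example}

\begin{example}
There is no such bound for the integral closures of powers, even in a regular
ring of dimension three. Let $n\geq2$, and let $I\subset S=\mathbb C[x,y,z]$
be generated by the maximal minors $f_1,f_2,f_3$ of
\begin{equation*}
\begin{pmatrix}x&y&z\\ x^n&y^n&z^n\end{pmatrix}.
\end{equation*}
It is the ideal of $n^2+n+1$ distinct points of $\mathbb P^2$, and it is not a
complete intersection. The blow-up $Y$ of these points is a divisor of
bidegree $(n,1)$ on the flag variety $F\subset\mathbb P^2\times\mathbb P^2$.
For $1\leq k\leq n$, Bott's theorem gives
\begin{equation*}
H^0(F,\mathcal O(-1,k))=H^1(F,\mathcal O(-n-1,k-1))=0 .
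\end{equation*}
Hence $H^0(Y,\mathcal O(-1,k))=0$, which means that $I^{(k)}$ contains no
non-zero form of degree less than $k(n+1)$. Every form $G\in I^{(k)}$
satisfies $|G|\leq C\max_i|f_i|^k$ on the unit sphere for some $C$, and then
on the unit ball by homogeneity. So $G$ is integral over $I^k$. Thus
$\overline{I^k}=I^{(k)}$, and $S/\overline{I^k}$ is Cohen-Macaulay, for all
$k\leq n$.
\end{example}

\begin{example}
\label{ex:linear}
In Theorem~\ref{theorem:length}, $N(c,1)$ cannot be replaced by a function of
order $o(c)$. Let $J_1$ be the apolar ideal of a general complex cubic form in
six variables. It is Gorenstein of colength $14$, and the tangent space to the
Hilbert scheme at $J_1$ has dimension $76$ \cite[Lemma~6.21]{IK}. By duality
$\ell(J_1/J_1^2)=76<6\cdot14$. Hence
\begin{equation*}
\sum_{j\geq0}\ell(J_1^j/J_1^{j+1})z^j=\frac{14\,h(z)}{(1-z)^6},
\qquad h(z)=1-\tfrac47z+\cdots,
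\end{equation*}
and we can fix $z\in(0,1)$ with $0<h(z)<1$. Let $J_n\subset R$ be the sum of
$n$ copies of $J_1$ in disjoint variables. It is Gorenstein of height $c=6n$,
and its associated graded ring is the tensor product of those of the copies.
The numbers $\pi_k=\binom{k+c-1}{c}z^{k-1}(1-z)^{c+1}$, $k\geq1$, form a
probability distribution, and
\begin{equation*}
\sum_{k\geq1}\pi_k\,\frac{\ell(R/J_n^k)}{\binom{k+c-1}{c}\ell(R/J_n)}=h(z)^n .
\end{equation*}
The right hand side tends to $0$. The distribution has mean greater than
$cz/(1-z)$ and variance $O(c)$, so $\sum_{k\geq zc}\pi_k$ tends to $1$. Thus
for every large $n$ we have $\varphi_k(J_n)<0$ for some $k\geq zc$.
\end{example}

\end{document}
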